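\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\te}{\theta}
\newcommand{\bt}{\bar\theta}
\newcommand{\vt}{\vartheta}
\allowdisplaybreaks

\title{Global Convergence and Sharp Decay Rates for a Viscous\\ Heat-Conducting Gas under Gravity with a Vacuum Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-time dynamics of a plane layer of viscous, heat-conducting ideal gas that borders on vacuum and is held by gravity alone. The viscosity is constant, the conductivity is proportional to $\te^\beta$ with any $\beta\ge0$, and the $H^1$ initial data may have any size. The equilibria, such as the barometric atmosphere and Spitzer's self-gravitating sheet, have infinite extent, so the specific volume cannot stay bounded. We prove that the temperature nevertheless has time-independent upper and lower bounds, and that density, velocity and temperature converge uniformly to equilibrium at the exact rate $t^{-1}$. We also identify the leading correction, which depends on the data only through the total energy. In particular, the thickness of the layer grows logarithmically in time, with an explicit coefficient and an explicit constant term.
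\end{abstract}

\noindent Math Subject Classification: 35Q35; 76N10; 35R35; 35B40.

\section{Introduction}
In the Lagrangian mass coordinate $x\in(0,1)$, a plane layer of ideal gas in a gravitational field obeys
\begin{align}
v_t&=u_x,\label{mass}\\
u_t&=\sigma_x+P'(x),\qquad \sigma=\frac{\mu u_x-R\te}{v},\label{mom}\\
c_v\te_t&=\sigma u_x+Q_x,\qquad\ \ Q=\frac{k\te^\beta\te_x}{v}.\label{heat}
\end{align}
Here $v>0$ is the specific volume, $u$ the velocity, $\te>0$ the temperature and $\sigma$ the stress. The numbers $\mu,R,c_v,k$ are positive, and $\beta\ge0$. The force is written as the derivative of the hydrostatic pressure $P(x)$. Replacing $(t,u,\te,P)$ by $(\mu t,u/\mu,R\te/\mu^2,P/\mu^2)$, and renaming $c_v$ and $k$, we take
\[
\mu=R=1.
\]
We prescribe initial values and insulate both ends:
\begin{equation}\label{data}
(v,u,\te)|_{t=0}=(v_0,u_0,\te_0),\qquad \te_x(0,t)=\te_x(1,t)=0.
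\end{equation}
The end $x=0$ is a free surface with vacuum outside. We assume that $P\in C^2[0,1]$ is positive on $(0,1)$ and that
\begin{equation}\label{top}
\sigma(0,t)=0,\qquad P(0)=0<P'(0).
\end{equation}
The other end is either the ground or a second free surface:
\begin{equation}\label{bottom}
\begin{aligned}
&\text{(I)}&& u(1,t)=0,\quad P(1)>0;\\
&\text{(II)}&& \sigma(1,t)=0,\quad P(1)=0>P'(1),\quad \textstyle\int_0^1u_0\,dx=0.
\end{aligned}
\end{equation}
The last condition in (II) only fixes the frame of reference.

An atmosphere in a constant field $g$ is case (I) with $P=gx$. A self-gravitating slab, that is, the plane Navier--Stokes--Poisson system, is case (II) with $P=gx(1-x)$. The rest states are
\[
(v,u,\te)=(\bt/P,\,0,\,\bt),\qquad \bt>0 .
\]
In terms of the height $y$, their densities in these two examples are
\[
\frac g{\bt}\,e^{-gy/\bt}\quad(y>0),\qquad\qquad
\frac g{4\bt}\operatorname{sech}^2\frac{gy}{2\bt}\quad(y\in\mathbb R).
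\]
These are the barometric law and Spitzer's isothermal sheet \cite{Sp}. Both fill an unbounded region. We ask whether, and how, a layer of finite thickness relaxes to them.

Without a force, the large-data theory goes back to Kazhikhov and Shelukhin \cite{KS} and Kazhikhov \cite{K}; see also \cite{AKM}. For $\beta>0$ and fixed walls, global strong solutions are due to Pan and Zhang \cite{PZ}, and their exponential stability to Huang and Shi \cite{HS}. For free boundaries, Nagasawa found two regimes. A positive outer pressure drives the gas to a rest state of finite volume \cite{N1}, while stress-free ends let it expand linearly in time \cite{N2}. Wang and Zhang \cite{WZ} have recently treated both regimes for all $\beta\ge0$, allowing also a weak dependence of the viscosity on temperature.

With a large mass force, Ducomet and Zlotnik \cite{DZ1,DZ2} proved uniform bounds and exponential stabilization for radiative heat-conducting gases when the stationary pressure is bounded away from zero. Umehara and Tani \cite{UT} constructed global solutions for a self-gravitating radiative layer under an outer pressure. Free boundaries under gravity have also been studied for barotropic gases; see Okada \cite{O} and Zlotnik and Ducomet \cite{ZD}. For the pressure law $v^{-\gamma}$ with $\gamma>1$, however, the equilibrium has finite thickness even when there is no outer pressure.

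The problem \eqref{mass}--\eqref{bottom} lies on the border between confinement and free expansion. Its equilibrium volume $\bt/P$ is not integrable, so the uniform upper bound for $v$ used in the confined case must fail. To our knowledge, neither convergence to equilibrium nor time-independent temperature bounds have been proved for it. We obtain both for all data, together with the leading asymptotics.

Let $\bt$ be the equilibrium temperature determined by the initial energy,
\begin{equation}\label{bt}
(c_v+1)\bt=\int_0^1\Big(\frac{u_0^2}2+c_v\te_0+Pv_0\Big)dx .
\end{equation}
Set $I(t)=\int_0^1e^{-P(x)t}dx$, and let $\Lambda$ be the sum of $1/|P'|$ over the free ends. Changing variables near those ends gives $I(t)=\Lambda/t+O(t^{-2})$. Hence
\begin{equation}\label{Ib}
\int_0^tI(s)\,ds=\Lambda\ln t+b+O(t^{-1})\qquad(t\to\infty),
\end{equation}
where $b$ depends only on $P$. Define the profile $(V,U,\Theta)$ by
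\begin{equation}\label{profile}
\Theta(t)=\frac{(c_v+1)\bt}{c_v+1-I(t)},\qquad
V=\Theta\,\frac{1-e^{-Pt}}P,\qquad U_x=\Theta e^{-Pt},
\end{equation}
with $U(1,t)=0$ in case (I) and $\int_0^1U\,dx=0$ in case (II). At a free end, $V=\Theta t$.

\begin{theorem}\label{main}
Let $\beta\ge0$, and let
\[
v_0,u_0,\te_0\in H^1(0,1),\qquad \min v_0>0,\qquad \min\te_0>0 .
\]
In both cases {\rm(I)} and {\rm(II)}, the problem \eqref{mass}--\eqref{bottom} has a unique global solution with $v,\te>0$ and
\begin{equation}\label{class}
(v,u,\te)\in C([0,T];H^1),\qquad u_t,\te_t,u_{xx},\te_{xx}\in L^2((0,1)\times(0,T))
\end{equation}
for every $T>0$. There is a constant $C$ with the following properties.
\begin{enumerate}
\item[{\rm(a)}] For all $x\in[0,1]$ and $t\ge0$,
\begin{equation}\label{bounds}
C^{-1}\le\te(x,t)\le C,\qquad C^{-1}\le\Big(P(x)+\frac1{1+t}\Big)v(x,t)\le C .
\end{equation}
\item[{\rm(b)}] For $t\ge2$,
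\begin{equation}\label{rate}
\frac1{Ct}\le\Big\|\Big(\frac1v-\frac P{\bt},\,u,\,\te-\bt\Big)(t)\Big\|_{L^\infty}\le\frac Ct ,
\end{equation}
and, more precisely,
\begin{equation}\label{fine}
\|(u-U,\te-\Theta)(t)\|_{W^{1,1}}\le\frac{C(\ln t)^2}{t^{3/2}},\qquad
\Big\|\frac vV(t)-1\Big\|_{L^\infty}\le\frac{C\ln t}t .
\end{equation}
\item[{\rm(c)}] For $t\ge2$, the thickness $L(t)=\int_0^1v\,dx$ of the layer satisfies
\begin{equation}\label{thick}
\big|L(t)-\bt(\Lambda\ln t+b)\big|\le\frac{C\ln t}t .
\end{equation}
\end{enumerate}
The constant $C$ depends only on $c_v,k,\beta,P$, an upper bound for $\|(v_0,u_0,\te_0)\|_{H^1}$, and positive lower bounds for $v_0$ and $\te_0$.
\end{theorem}

\begin{remark}
By \eqref{profile} and \eqref{fine}, every solution satisfies
\[
t\big(\te(x,t)-\bt\big)\to\frac{\bt\Lambda}{c_v+1}\quad\text{uniformly in }x,\qquad tL'(t)\to\bt\Lambda .
\]
So the rate $t^{-1}$ is exact for the temperature and the velocity separately, and no solution converges exponentially. Since $v_t=\te$ at $x=0$, the factor $\ln t$ in the second estimate of \eqref{fine} cannot be removed either.
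\end{remark}

\begin{remark}
For $P=gx$ one has $\Lambda=1/g$ and $b=(\ln g+\gamma_E)/g$, where $\gamma_E$ is Euler's constant. In the original units, the height of an atmosphere of unit column mass and final temperature $\te_\infty$ is therefore
\[
L(t)=\frac{R\te_\infty}g\Big(\ln\frac{gt}\mu+\gamma_E\Big)+O\Big(\frac{\ln t}t\Big).
\]
For the self-gravitating slab the main term is twice as large. The heat conductivity does not enter these formulas.
\end{remark}

Let us describe the proof. We represent $v$ by a formula of Kazhikhov's type \cite{KS,AKM}. As in \cite{HS}, we control the oscillation of $\te^{(\beta+1)/2}$ by the entropy production. The difficulty is that the damping rate in the formula is $P(x)$, which vanishes at a free end. We compare the temperature at $x$ only with the temperature deeper in the gas, and this lets Gronwall's inequality close in the weight of \eqref{bounds}; see Lemma \ref{volume}.

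Since the thickness is unbounded, Sobolev inequalities lose a factor $\ln t$, and integrability of the entropy production is no longer enough to bound $\te$. We therefore prove decay before boundedness. An auxiliary functional for the pressure defect shows that the relative entropy is $O(t^{-1})$ (Lemma \ref{decay}), and this absorbs the logarithms (Lemma \ref{temperature}). Finally, we subtract the profile \eqref{profile}. The remainder dissipates with the degenerate weight $P$. Separating the layer where $P\lesssim t^{-1}$ from the rest of the gas gives its decay (Lemma \ref{remainder}).

\section{Proof of Theorem \ref{main}}
We start from the standard local theory. It follows by linearization and contraction; see \cite{AKM}, and \cite[Proposition 1.1]{WZ} for a statement with stress boundary conditions. The given force $P'\in C^1$ does not affect that argument.

\begin{lemma}\label{local}
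Under the hypotheses of Theorem \ref{main}, there is a unique solution with $v,\te>0$ in the class \eqref{class} on some interval $[0,T]$. It can be continued as long as $\|(v,u,\te)\|_{H^1}$, $\|1/v\|_{L^\infty}$ and $\|1/\te\|_{L^\infty}$ stay bounded.
\end{lemma}

Until global existence is proved in Lemma \ref{global}, all time intervals are intersected with the maximal interval of existence. Positive constants $c,C$ depend only on the quantities listed in Theorem \ref{main}. An integral without limits is taken over $(0,1)$ in $x$, and $\|\cdot\|_p$ is the norm of $L^p(0,1)$.

Let $d(x)=x$ in case (I) and $d(x)=\min(x,1-x)$ in case (II), so that $cd\le P\le Cd$. Put
\[
\tau=e+t,\qquad \ell=\ln\tau,\qquad h(x,t)=\frac1{P(x)+\tau^{-1}} .
\]
The weight $h$ increases with $t$ and satisfies
\begin{equation}\label{h}
c\le h\le\min(\tau,1/P),\qquad \int h\le C\ell,\qquad
ch\le e^{-Pt}+\frac{1-e^{-Pt}}P\le Ch .
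\end{equation}
We also set
\[
S=\sigma+P,\qquad \varphi(x,t)=\int_0^xu(y,t)\,dy .
\]
Then $S$ vanishes at every free end, and
\begin{equation}\label{S}
u_t=S_x,\qquad \varphi_t=S,\qquad vS=u_x-\te+Pv .
\end{equation}
In case (II) it follows that $\int u=0$ for all $t$. Thus $\varphi$ also vanishes at every free end.

We shall often use the uniform Gronwall inequality: if $f,a_1,a_2\ge0$ and $f'\le a_1f+a_2$, then
\[
f(t)\le\Big(\int_{t-1}^t(f+a_2)\,ds\Big)\exp\int_{t-1}^ta_1\,ds\qquad(t\ge1).
\]
For $t\le1$ the ordinary Gronwall inequality takes its place.

The first estimate records the balance of energy and entropy. With $\Phi(s)=s-1-\ln s$, let
\[
E(t)=\int\Big[\frac{u^2}2+c_v\bt\,\Phi\Big(\frac\te\bt\Big)+\bt\,\Phi\Big(\frac{Pv}\bt\Big)\Big],\qquad
D(t)=\int\Big(\frac{u_x^2}{v\te}+\frac{k\te^{\beta-2}\te_x^2}v\Big).
\]

\begin{lemma}\label{entropy}
We have
\begin{equation}\label{energy}
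\int\Big(\frac{u^2}2+c_v\te+Pv\Big)=(c_v+1)\bt,\qquad E'=-\bt D,\qquad E(0)\le C .
\end{equation}
There are constants $\te_->0$ and $\te_+\ge2\bt$ such that, for every $t$, some $x_*\in[\frac14,\frac34]$ satisfies $\te_-\le\te_*:=\te(x_*,t)\le\te_+$. Let $J_x$ be the interval between $x$ and $x_*$, and let $F(\te)=\int_1^\te s^{\beta/2-1}ds$. Then
\begin{align}
|u(x,t)-u(x_*,t)|^2+\big|\te^{\frac{\beta+1}2}(x,t)-\te_*^{\frac{\beta+1}2}\big|^2&\le CD\int_{J_x}v\te\,dy,\label{osc1}\\
|F(\te(x,t))-F(\te_*)|^2&\le CD\int_{J_x}v\,dy.\label{osc2}
\end{align}
\end{lemma}

\begin{proof}
The equations give $(u^2/2+c_v\te+Pv)_t=(Su+Q)_x$, and the flux vanishes at both ends. Dividing \eqref{heat} by $\te$ gives $\frac d{dt}\int(c_v\ln\te+\ln v)=D$. Since $\ln P$ is integrable, \eqref{energy} follows. The point $x_*$ exists because $\int_{1/4}^{3/4}\Phi(\te/\bt)\,dx\le C$. The last two estimates are the Cauchy--Schwarz inequality on $J_x$.
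\end{proof}

As $d$ is concave and $d(x_*)\ge\frac14$, we have
\begin{equation}\label{between}
d(y)\ge d(x)/4,\qquad h(y,t)\le Ch(x,t)\qquad\text{for }y\in J_x .
\end{equation}
This leads to the exact size of the specific volume.

\begin{lemma}\label{volume}
We have $ch\le v\le Ch$. Moreover,
\begin{equation}\label{minprinciple}
\|1/\te(t)\|_\infty\le\|1/\te(s)\|_\infty+C(t-s)\qquad(0\le s\le t).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{S}, $\varphi_t=(\ln v)_t-\te/v+P$. Hence $z=ve^{-\varphi}$ solves
\begin{equation}\label{z}
z_t+Pz=\te e^{-\varphi},\qquad
z(t)=e^{-Pt}z(0)+\int_0^te^{-P(t-s)}\big(\te e^{-\varphi}\big)(s)\,ds .
\end{equation}
Here $|\varphi|\le\|u\|_2\le C$.

Let $M(t)=\max_xv/h$. From \eqref{osc1}, \eqref{between} and $\int\te\le C$ we get
\[
\te(x,s)\le1+\te^{\beta+1}(x,s)\le C+CD(s)M(s)h(x,s).
\]
Insert this in \eqref{z}, and use \eqref{h} and $h(x,s)\le h(x,t)$. The result is
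\[
M(t)\le C+C\int_0^tD(s)M(s)\,ds .
\]
Since $\int_0^tD\,ds\le C$, this proves $v\le Ch$.

For the lower bound, fix $(x,t)$ and write $h_0=h(x,t)$. At any time $s\le t$,
\[
\int_{J_x}v\,dy\le C\int\min(h_0,1/d)\le C\ln(e+h_0).
\]
By \eqref{osc2}, the inequality $\te(x,s)<\te_-/2$ forces $D(s)\ge c/\ln(e+h_0)$. So the set of such $s\in[0,t]$ has measure at most $C_0\ln(e+h_0)$. As $h_0\ge c$, there is a constant $N$, independent of $(x,t)$, with $Nh_0\ge2C_0\ln(e+h_0)$.

If $t\ge Nh_0$, then $\te(x,s)\ge\te_-/2$ on at least half of $[t-Nh_0,t]$. On that interval $e^{-P(t-s)}\ge e^{-N}$, so \eqref{z} gives $v\ge ch_0$. If $t<Nh_0$, then $e^{-Pt}\ge e^{-N}$, and \eqref{z} gives
\[
v(x,t)\ge c\big[1+(t-C_0\ln(e+\tau))_+\big]\ge c\tau\ge ch_0 .
\]

In particular $v\ge c$, so $\sigma u_x\ge-\te^2/(4v)\ge-C\te^2$. Testing \eqref{heat} with $-\te^{-n-1}$ yields $\frac d{dt}\|1/\te\|_n\le C$, with $C$ independent of $n$. Letting $n\to\infty$ proves \eqref{minprinciple}.
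\end{proof}

From now on we use freely that
\begin{equation}\label{vfacts}
c\le v\le C\tau,\qquad Pv\le C,\qquad \int v\le C\ell .
\end{equation}
The next lemma gives decay without using any upper bound for the temperature.

\begin{lemma}\label{decay}
Define
\[
\zeta=Pz-\bt,\qquad m=-\frac1{c_v}\int\zeta,\qquad G=\int P(\zeta-m)^2 .
\]
Then
\begin{gather}
\|u\|_2^2+|\te_*-\bt-m|^2\le CD,\label{mean}\\
E(t)+\int_t^\infty(D+G)\,ds\le\frac C\tau.\label{Edecay}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: oscillation estimates.} Put $\delta=\te^{1/2}-\te_*^{1/2}$. Since $\te_*\ge\te_-$, we have $|\delta|\le C|\te^{(\beta+1)/2}-\te_*^{(\beta+1)/2}|$. Also $\int_{J_x}v\te\,dy\le C/P(x)$ by \eqref{between}. Thus \eqref{osc1} gives $P\delta^2\le CD$, and
\begin{equation}\label{Ptheta}
\int P(\te-\te_*)^2\le CD\int(1+\te)\le CD .
\end{equation}
We claim that
\begin{equation}\label{L2osc}
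\int(u^2+\delta^2)\le C\min(D,1).
\end{equation}
By \eqref{energy}, only the case $D\le1$ needs proof. In that case \eqref{osc2} and $\int_{J_x}v\,dy\le C\ln(e/d(x))$ give
\[
\ln\te\le C+C\big(\ln(e/d)\big)^{1/2},\qquad\text{hence}\qquad \te\le Cd^{-1/4}.
\]
Therefore $\int_{J_x}v\te\,dy\le Cd(x)^{-1/4}$, and \eqref{osc1} yields
\[
|u-u(x_*,t)|^2+\delta^2\le CDd^{-1/4}.
\]
Using $u(1,t)=0$ or $\int u=0$, we get $u(x_*,t)^2\le CD$. Integration proves \eqref{L2osc}.

Consequently
\[
\|\varphi\|_\infty+\int|\te-\te_*|+\int u^2\le CD^{1/2}.
\]
The conservation of energy can be written as
\[
c_v\Big(\int\te-\bt-m\Big)=-\frac12\int u^2-\int Pv(1-e^{-\varphi}).
\]
This proves \eqref{mean}.

\emph{Step 2: the pressure defect.} By \eqref{z},
\[
\zeta_t+P(\zeta-m)=Pf,\qquad
f=(\te-\te_*)e^{-\varphi}+\te_*(e^{-\varphi}-1)+(\te_*-\bt-m).
\]
Step 1 shows that $\int Pf^2\le CD$. For $Y=\int\zeta^2+c_vm^2$ we therefore have
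\begin{equation}\label{Y}
Y'=2\int(\zeta-m)\zeta_t\le-G+CD .
\end{equation}
Since $\int(\zeta-m)=-(c_v+1)m$, we also have $Y\le C\int(\zeta-m)^2$. The function $\zeta-m$ is bounded, and $\{P\le\lambda\}$ has measure at most $C\lambda$. Hence $Y\le C(\lambda+G/\lambda)$ for every $\lambda>0$, so that
\begin{equation}\label{YG}
Y\le CG^{1/2}.
\end{equation}

\emph{Step 3: the relative entropy.} Where $\te\ge\te_-/2$, we have $\Phi(\te/\bt)\le C\delta^2+C(\te_*-\bt)^2$. Elsewhere $\delta^2\ge c$, and \eqref{minprinciple} gives $\Phi(\te/\bt)\le C\ell\le C\ell\delta^2$.

Where $P\tau\ge1$, Lemma \ref{volume} gives $c\le Pv\le C$, and so $\Phi(Pv/\bt)\le C\zeta^2+CD$. Where $P\tau<1$, it gives $\Phi(Pv/\bt)\le C(1+|\ln(P\tau)|)$. The integral of the last function over that set is at most $C/\tau$. Altogether,
\begin{equation}\label{EY}
E\le C(Y+\ell D+\tau^{-1}).
\end{equation}

Let $W=N_0E+Y$ with $N_0$ a large constant. By \eqref{energy} and \eqref{Y}--\eqref{EY},
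\begin{equation}\label{W}
W'\le-(D+G),\qquad W\le C\big(|W'|^{1/2}+\ell|W'|+\tau^{-1}\big).
\end{equation}
If $\tau W\ge N_1$ and $N_1$ is large, the last term is absorbed, and
\[
-W'\ge c\min(W^2,W/\ell)\ge c\min(N_1,\tau/\ell)\,\frac W\tau .
\]
So there are constants $N_1,t_1$ such that $(\tau W)'\le0$ almost everywhere on $\{t\ge t_1,\ \tau W\ge N_1\}$. Since $W\le W(0)\le C$, it follows that $\tau W\le C$. Integrating the first inequality in \eqref{W} completes the proof.
\end{proof}

We next bound the temperature. Set
\[
A=\int vS^2,\qquad B=\int S_x^2,\qquad H=\int vQ^2 .
\]
Because $S$ vanishes at the free ends,
\begin{equation}\label{Sbounds}
S^2\le dB,\qquad vS^2\le CB,\qquad A\le CB,\qquad \|S\|_\infty^2\le C(AB)^{1/2}.
\end{equation}
We combine an energy estimate for the stress, in the manner of \cite{Li}, with a truncated multiplier for the heat equation, in the manner of \cite{LL}.

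\begin{lemma}\label{temperature}
We have
\begin{equation}\label{thetabound}
c\le\te\le C,\qquad A(t)+\int_t^{t+1}B\,ds\le C .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: averages over unit time intervals.} Since $\te_+\ge2\bt$, \eqref{Edecay} and \eqref{vfacts} give
\begin{equation}\label{hot}
\int_{\{\te>\te_+\}}\te\,dx\le CE\le\frac C\tau,\qquad \int v\te\le C\ell .
\end{equation}
By \eqref{osc1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{suptheta}
\|\te\|_\infty^{\beta+1}\le C(1+\ell D),\qquad \|u_x\|_1^2\le C\ell D,\qquad \|Pu_x\|_1^2\le CD .
\end{equation}
Also $\int(\te-Pv)^2\le C\|\te\|_\infty E$, because $Pv\le C$ and $\|\te\|_\infty\ge\te_-$. Hence, by \eqref{S},
\[
\frac d{dt}\int u^2=-2A-2\int S(\te-Pv)\le-A+\frac C\tau\|\te\|_\infty .
\]
Using \eqref{Edecay} again, we conclude that
\begin{equation}\label{averages}
\int_t^{t+1}\big(\ell D+\ell A+\|\te\|_\infty+\|\te\|_\infty^{\beta+1}\big)\,ds\le C .
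\end{equation}

\emph{Step 2: the stress.} Let $\xi\in H^1$ vanish at the free ends. Then \eqref{S} and the boundary conditions give
\[
\frac d{dt}\int vS\xi=-\int S_x\xi_x+\int(Pu_x-\te_t)\xi .
\]
In the class \eqref{class}, $S$ is square integrable in time with values in this space of test functions, and $S_t$ is square integrable with values in its dual. So we may test with $S$. Substituting $c_v\te_t=(S-P)u_x+Q_x$, we obtain
\[
\frac12A'+B=\frac1{c_v}\int S_xQ+\Big(1+\frac1{c_v}\Big)\int PSu_x-\Big(\frac12+\frac1{c_v}\Big)\int S^2u_x .
\]
By \eqref{Sbounds}, \eqref{suptheta} and Young's inequality,
\begin{equation}\label{A}
A'+B\le C_1H+C\|Pu_x\|_1^2+C\ell DA .
\end{equation}

\emph{Step 3: the heat flux.} Define
\[
j(\te)=\frac k{\beta+1}\big(\te^{\beta+1}-\te_+^{\beta+1}\big)_+,\qquad
Z=c_v\int\!\!\int_0^{\te}j(s)\,ds\,dx,\qquad H_+=\int_{\{\te>\te_+\}}vQ^2dx .
\]
Then $H\le H_++CD$ and $Z\le C\|\te\|_\infty^{\beta+1}$. Since $j(\te_*)=0$, we also have $\|j(\te)\|_\infty^2\le C\ell H_+$. Moreover,
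\begin{equation}\label{source}
\sigma u_x=v\sigma^2+\te\sigma\le C(1+vS^2+\te^2).
\end{equation}
Testing \eqref{heat} with $j(\te)$ therefore gives
\[
Z'+H_+\le C(\ell H_+)^{1/2}\Big(A+\int_{\{\te>\te_+\}}\te^2dx\Big).
\]
The last integral is at most $C(1+Z)$. By \eqref{hot}, it is also at most $C\|\te\|_\infty/\tau$. Bounding its square by the product of these two quantities, we find
\begin{equation}\label{Z}
Z'+\frac12H_+\le C\ell A^2+C\|\te\|_\infty(1+Z).
\end{equation}
By \eqref{suptheta}, \eqref{A} and \eqref{Z}, the function $\Gamma=1+A+2C_1Z$ satisfies
\[
\Gamma'+B\le C\big(\ell D+\ell A+\|\te\|_\infty\big)\Gamma .
\]
By \eqref{averages}, both $\Gamma$ and the coefficient on the right have bounded integrals over unit time intervals. The uniform Gronwall inequality gives $\Gamma\le C$, and then $\int_t^{t+1}B\,ds\le C$.

\emph{Step 4: pointwise bounds.} Test \eqref{heat} with $\te^{n-1}$, and use \eqref{source} and \eqref{Sbounds}. This gives
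\[
\frac d{dt}\|\te\|_n\le C(1+B)+C\|\te\|_\infty\|\te\|_n ,
\]
with $C$ independent of $n\ge2$. The uniform Gronwall inequality and \eqref{averages} yield $\|\te\|_n\le C$. Hence $\te\le C$.

For $t\ge1$, \eqref{Edecay} provides a time $s\in[t-1,t]$ with $D(s)\le C/\tau$. At that time the right side of \eqref{osc2} is at most $C\ell/\tau$. So $\min\te(\cdot,s)\ge\te_-/2$ once $t$ exceeds a fixed constant, and \eqref{minprinciple} gives $\te(\cdot,t)\ge c$. For smaller $t$, apply \eqref{minprinciple} with $s=0$.
\end{proof}

The remaining norms in the continuation criterion can now be estimated.

\begin{lemma}\label{global}
We have $H+D\le C$, and the solution is global.
\end{lemma}

\begin{proof}
The identity $(vQ)_t=(k\te^\beta\te_t)_x$ holds in $L^2_tH^{-1}$, and $Q\in L^2_tH^1_0$, locally in time. Testing with $Q$ gives
\[
\frac12H'+\frac k{c_v}\int\te^\beta Q_x^2=-\frac k{c_v}\int\te^\beta Q_x\,\sigma u_x-\frac12\int Q^2u_x .
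\]
Since $-u_x=Pv-\te-vS\le Cv(1+B^{1/2})$, it follows that
\begin{equation}\label{H}
H'\le C(1+B)H+C\int\sigma^2u_x^2 .
\end{equation}
By Lemma \ref{temperature}, \eqref{S} and \eqref{Sbounds},
\[
cH\le D\le C(1+H),\qquad \int\sigma^2u_x^2\le C\|v\sigma^2\|_\infty D\le C(1+B)D .
\]
Thus $H'\le C(1+B)(1+H)$ and $\int_t^{t+1}H\,ds\le C$. The uniform Gronwall inequality gives $H+D\le C$.

As $v\le C\tau$, the norms $\|u_x\|_2$ and $\|\te_x\|_2$ are bounded on bounded time intervals. Differentiating \eqref{z} in $x$ shows the same for $\|v_x\|_2$. Lemma \ref{local} now gives global existence.
\end{proof}

We turn to the asymptotic profile. The following rough comparison will be used only near the free ends.

\begin{lemma}\label{rough}
We have $\|(v-V)(t)\|_\infty\le C\ell^{3/2}$.
\end{lemma}

\begin{proof}
Let $\bar V=\bt(1-e^{-Pt})/P$. By \eqref{z},
\begin{equation}\label{zV}
z-\bar V=e^{-Pt}z(0)+\int_0^te^{-P(t-s)}\big(\te e^{-\varphi}-\bt\big)(s)\,ds .
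\end{equation}
Splitting the integral $(c_v+1)m=-\int(\zeta-m)$ at $P=1/\tau$ gives $|m|\le C/\tau+C(\ell G)^{1/2}$. With \eqref{osc2}, \eqref{mean} and \eqref{thetabound}, this yields
\[
\|\te e^{-\varphi}-\bt\|_\infty\le C\ell^{1/2}(D+G)^{1/2}+C/\tau .
\]
By \eqref{Edecay} and the Cauchy--Schwarz inequality, $(D+G)^{1/2}$ has integral at most $C$ over any time interval on which $\tau$ doubles. At most $C\ell$ such intervals cover $[0,t]$. Hence $|z-\bar V|\le C\ell^{3/2}$.

Since $\varphi$ vanishes at the free ends,
\begin{equation}\label{vz}
|v-z|\le Cv|\varphi|\le Cvd\,\|u\|_\infty\le C\|u\|_\infty .
\end{equation}
By \eqref{suptheta} and Lemma \ref{global}, $\|u\|_\infty\le\|u_x\|_1\le C\ell^{1/2}$. Finally, $|\Theta-\bt|\le C/\tau$ gives $|V-\bar V|\le C$.
\end{proof}

Introduce the remainders
\[
w=u-U,\qquad \vt=\te-\Theta,\qquad q=P(v-V).
\]

\begin{lemma}\label{remainder}
We have
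\begin{equation}\label{remdecay}
\|(w,\vt,q)(t)\|_2^2+A(t)+H(t)\le C\ell^3\tau^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
The left side is bounded by the preceding lemmas, so we may assume that $t$ exceeds a large constant. From \eqref{profile} and \eqref{S},
\begin{equation}\label{system}
\begin{aligned}
vS&=w_x-\vt+q,\\
w_t&=S_x-U_t,\\
q_t&=Pw_x-\Theta'(1-e^{-Pt}),\\
c_v\vt_t&=Q_x-Pw_x+Su_x-\Theta Pe^{-Pt}-c_v\Theta' .
\end{aligned}
\end{equation}
The profile satisfies
\begin{equation}\label{forcing}
\|U\|_\infty\le C\tau^{-1},\qquad |\Theta'|+\|U_t\|_\infty+\|Pe^{-Pt}\|_1\le C\tau^{-2}.
\end{equation}
Furthermore, $\Theta$ was chosen so that $c_v\Theta+\int PV=(c_v+1)\bt$. Writing $a(t)=\int\vt$, we deduce from \eqref{energy} that
\begin{equation}\label{constraint}
(c_v+1)a=-\int(q-a)-\frac12\int u^2 .
\end{equation}

\emph{Step 1: what the dissipation controls.} Put
\[
X=\int Pw_x^2,\qquad \mathcal R=X+H+B,\qquad
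\mathcal E=\frac12\int\big(\bt w^2+c_v\vt^2+q^2\big).
\]
Every $f\in H^1$ satisfies $|f(x)-f(\frac12)|^2\le C\ln(e/d(x))\int Pf_x^2$. Apply this to $w$ and $\vt$, recalling that $w(1,t)=0$ or $\int w=0$. Together with \eqref{vfacts}, it gives
\[
\|w\|_2^2\le CX,\qquad \|\vt-a\|_2^2\le CH,\qquad \|\vt-a\|_\infty^2\le\|\te_x\|_1^2\le C\ell H .
\]
The first equation in \eqref{system} and \eqref{Sbounds} then imply
\begin{equation}\label{Pq}
\int P(q-a)^2\le C\mathcal R .
\end{equation}
By Lemma \ref{rough}, $|q|\le CP\ell^{3/2}$. Splitting at $P=1/\tau$, we obtain
\[
\|q-a\|_1\le C(\ell\mathcal R)^{1/2}+C\ell^{3/2}\tau^{-2}+C|a|/\tau .
\]
Since $\|w\|_2\le C$, we also have $\int u^2\le CX^{1/2}+C\tau^{-2}$. Insert both bounds in \eqref{constraint} and absorb $C|a|/\tau$. It follows that
\begin{equation}\label{L1}
|a|+\|w\|_1+\|\vt\|_\infty+\|q\|_1\le C(\ell\mathcal R)^{1/2}+C\ell^{3/2}\tau^{-2}.
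\end{equation}
Now let $N\ge1$ and split $\int q^2$ at $P=N/\tau$. By \eqref{Pq},
\[
\int q^2\le CN^3\ell^3\tau^{-3}+\frac{C\tau}N\mathcal R+2a^2 .
\]
Hence, with $C$ independent of $N$,
\begin{equation}\label{interp}
\mathcal E+A\le C\Big(\frac\tau N+\ell\Big)\mathcal R+CN^3\ell^3\tau^{-3}.
\end{equation}

\emph{Step 2: the energy estimate.} Test the last three equations in \eqref{system} with $\bt w$, $q$ and $\vt$, respectively. Using $\vt-q=w_x-vS$ and \eqref{forcing}, we get
\begin{equation}\label{calE}
\begin{aligned}
\mathcal E'+X+\int Q\te_x\le{}&\int(Pv-\bt)Sw_x+\int\vt Su_x\\
&+C\tau^{-2}\big(\|w\|_1+\|\vt\|_\infty+\|q\|_1\big).
\end{aligned}
\end{equation}
Here $\int Q\te_x\ge cH$. Since $S^2\le CPB$ and $\|Pv-\bt\|_2^2\le CE\le C/\tau$,
\[
\Big|\int(Pv-\bt)Sw_x\Big|\le C\tau^{-1/2}(BX)^{1/2}.
\]
Since $\int Pu_x^2\le CD$,
\[
\Big|\int\vt Su_x\Big|\le C(BD\mathcal E)^{1/2}.
\]
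Also, \eqref{A} and $\|Pu_x\|_1^2\le CX+C\tau^{-4}$ give
\[
A'+B\le C(H+X)+C\tau^{-4}+C\ell DA .
\]
Let $\mathcal M=\mathcal E+\varepsilon A$, with $\varepsilon>0$ a small constant. Add $\varepsilon$ times the last inequality to \eqref{calE}, and use \eqref{L1} and Young's inequality. For large $t$ this gives
\[
\mathcal M'+2c_0\mathcal R\le C\ell D\mathcal M+C\ell^{3/2}\tau^{-4},
\]
with a constant $c_0>0$. In \eqref{interp}, first fix $N$ large and then take $t$ so large that $\ell\le\tau/N$. We arrive at
\begin{equation}\label{calM}
\mathcal M'+\frac4\tau\mathcal M+c_0\mathcal R\le C\ell D\mathcal M+C\ell^3\tau^{-4}.
\end{equation}
By \eqref{Edecay}, $\int_0^\infty\ell D\,dt\le C$. Apply Gronwall's inequality to $\tau^4\mathcal M$, and then integrate \eqref{calM} over $[t,t+1]$. This proves
\begin{equation}\label{Mdecay}
\mathcal M(t)+\int_t^{t+1}\mathcal R\,ds\le C\ell^3\tau^{-3}.
\end{equation}

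\emph{Step 3: the heat flux at each time.} Since $D\le C$,
\[
\int\sigma^2u_x^2\le CBD+CX+C\int P^2e^{-2Pt}\le C\mathcal R+C\tau^{-3}.
\]
Insert this in \eqref{H}. The uniform Gronwall inequality, \eqref{thetabound} and \eqref{Mdecay} give $H\le C\ell^3\tau^{-3}$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
Existence, uniqueness and part (a) follow from Lemmas \ref{local}, \ref{volume}, \ref{temperature} and \ref{global}. By \eqref{system}, \eqref{vfacts} and \eqref{remdecay},
\[
\|w_x\|_1+\|\vt_x\|_1\le C(\ell A)^{1/2}+\|\vt\|_2+\|q\|_2+C(\ell H)^{1/2}\le C\ell^2\tau^{-3/2}.
\]
With \eqref{remdecay}, this is the first estimate in \eqref{fine}. It implies
\[
\|u\|_\infty+\|\te-\bt\|_\infty+\|\te e^{-\varphi}-\bt\|_\infty\le C/\tau .
\]

Use this bound in \eqref{zV} and \eqref{vz}, and split the time integral at $t/2$. We find
\begin{equation}\label{vfinal}
|v-\bar V|\le C\ell e^{-Pt/2}+Ch/\tau .
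\end{equation}
For $t\ge2$, the functions $v$, $V$ and $\bar V$ are all comparable to $h$. Moreover,
\[
|V/\bar V-1|\le C/\tau,\qquad e^{-Pt/2}\le C(1+P\tau)^{-2}=Ch^2/\tau^2 .
\]
Dividing \eqref{vfinal} by $h$ gives the second estimate in \eqref{fine}. Dividing it by $h^2$ gives $|1/v-1/\bar V|\le C/t$. Since
\[
0\le\frac1{\bar V}-\frac P\bt=\frac P{\bt(e^{Pt}-1)}\le\frac1{\bt t},
\]
the upper bound in \eqref{rate} follows. The lower bound is \eqref{bounds} at $x=0$.

Finally, integrating \eqref{vfinal} in $x$ gives $|L(t)-\int\bar V|\le C\ell/\tau$. As $\int\bar V=\bt\int_0^tI(s)\,ds$, the expansion \eqref{Ib} proves \eqref{thick}.
\end{proof}

\end{document}
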